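\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,braket}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Mediated Semi-Quantum Key Distribution\\ at Error Rates Close to One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mediated semi-quantum key distribution, two users who can only reflect a qubit, or measure and resend it in the computational basis, obtain a secret key through an untrusted quantum server. Krawec's protocol was proven to tolerate an error rate of $10.65\%$, later raised to $13.04\%$. We give a protocol for the same users and the same depolarizing channel that has a positive key rate at every error rate up to $33.13\%$. It is secure against a fully adaptive adversarial server. The honest server stores one qubit, and the users keep their choice of operation secret. We also prove that no protocol whose honest server handles each iteration separately works at error rate $1/3$, and that no protocol for these users works at $36.94\%$.
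\end{abstract}

\section{Introduction}

A semi-quantum, or ``classical'', user \cite{BKM} has two options when a qubit arrives. She may \textbf{reflect} it, or she may \textbf{measure and resend} it in the $Z$ basis. Krawec \cite{K15} showed that two such users, $A$ and $B$, can agree on a secret key with the help of a quantum server $C$, even if $C$ is the adversary. This paper asks how much noise they can tolerate.

We use the noise model of \cite{K15}. The pair of travelling qubits passes, once in each direction, through the channel
\begin{equation}\label{eq:channel}
\mathcal D(\rho)=\lambda\rho+\tfrac Q2\tr(\rho)\,I,\qquad \lambda=1-2Q,\quad 0\le Q\le\tfrac12 .
\end{equation}
Here $Q$ is the probability that the users' outcomes differ when $C$ sends $\ket{\Phi^+}$. The channel describes only the honest run, in which the protocol should not abort. Security must hold against every attack. The users' devices are ideal and act on single qubits.

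We study Krawec's Bell-state server and a new server based on GHZ states. The table gives our bounds on $Q$.

\begin{center}
\begin{tabular}{l|cc}
 & Bell server & GHZ server\\\hline
Previous bound \cite{K16} & $13.04\%$ & --\\
Operations disclosed: exact threshold & $25\%$ & $29.71\%$\\
Operations secret: key up to & $29.06\%$ & $\mathbf{33.13\%}$\\
Any post-processing: no key from & $29.29\%$ & $1/3$
\end{tabular}
\end{center}

The bound $1/3$ holds for every honest server that handles iterations separately, so our protocol is within $0.21$ percentage points of the best in that class. Without any restriction on the server, there is no key from $36.94\%$ on. Our security proof also covers the single-qubit protocol whose analysis was left open in \cite{K15}.

The main result concerns noise tolerance. Its proof is not constructive, and close to the threshold it gives a positive rate but no usable value. An explicit rate, positive up to $22.7\%$, is given in Section~\ref{sec:estimates}.

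\section{Related Work}

The tolerances found in \cite{K15} were $10.65\%$ for an adversarial server and $19.9\%$ for a semi-honest one. They were raised to $13.04\%$ and $22.05\%$ in \cite{K16}. The largest figure we know of in the adversarial case is $18.7\%$, which needs two servers \cite{K19}. Guskind and Krawec \cite{GK} improved the efficiency and gave a reduction to an entanglement-based protocol. Our Equation~\ref{eq:coherence} is their identity for mismatched events. A single-qubit protocol on a ring appears in \cite{Ye}.

Advantage distillation \cite{Maurer} lets BB84 tolerate $20\%$ noise \cite{Chau,BA}. Amer and Krawec \cite{AK} applied it to a semi-quantum protocol with one fully quantum user. It was recently shown to attain the exact threshold for Bell-diagonal states measured in a public basis \cite{SBE,MS,Shi}. We use that converse for disclosed operations, and we pass it by keeping the operations secret.

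Several of our tools are adapted from earlier work. Lemma~\ref{lem:ad} combines the classical criteria of \cite{MW,GGK} with the fidelity criterion of \cite{TLR}. Lemma~\ref{lem:limit} is a pure-state form of local asymptotic normality \cite{GuK}. Section~\ref{sec:general} adapts the postselection technique \cite{CKR}. The upper bounds use the principle that data compatible with a separable state give no key \cite{CLL}.

\section{The Protocol}

The users share an authenticated classical channel, on which they compare all messages received from $C$. Steps 1--3 are repeated $N$ times.

\begin{enumerate}
\item $C$ prepares $\ket{\mathrm{GHZ}_+}$, where $\ket{\mathrm{GHZ}_\pm}=(\ket{000}\pm\ket{111})/\sqrt2$. He sends one qubit to each user and keeps the third.
\item Each user independently reflects, with a fixed probability in $(0,1)$, or else measures and resends. The user's \emph{record} is $\mathsf R$ in the first case and the outcome in the second.
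\item $C$ measures the three qubits. He announces $m=\pm1$ if he finds $\ket{\mathrm{GHZ}_\pm}$, and $m=0$ otherwise.
\item After the last message, the users permute the iterations publicly at random. They disclose their records on a fixed fraction of them, and abort unless the joint frequencies of records and messages are close to the honest ones.
\item The other iterations are divided into $J$ groups, and each group into blocks. A block is kept if all its messages are $+1$. Each user applies a local random \emph{filter}, which turns her records on the block into a bit or rejects the block. Only rejections are announced.
\item In each group, the users apply verified error correction and privacy amplification to a fixed number of accepted blocks, aborting if there are too few. This gives $J$ strings of $\ell$ bits. Their XOR is hashed to $\ell/2$ bits, which form the key.
\end{enumerate}

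The number $J$ and the filters depend only on $Q$. The \emph{Bell server} omits the third qubit and uses $\ket{\Phi^\pm}$. With him, the quantum stage is that of \cite{K15}.

We now compute the honest statistics. Let $v_0=\ket0$, $v_1=\ket1$ and $v_{\mathsf R}=\ket0+\ket1$. Records $r,r'$ correspond to the projector $\Pi=\diag(v)$, where $v=v_r\otimes v_{r'}$. Put $\kappa=\lambda^2$, $\nu=\lambda Q/2$ and $\eta=Q^2/4$. Expanding Equation~\ref{eq:channel} gives
\begin{equation}\label{eq:trip}
\mathcal D(\Pi\,\mathcal D(\rho)\,\Pi)=\kappa\,\Pi\rho\Pi+\sum_{i,j,k\in\{0,1\}^2}\mu_{ijk}\,\rho_{ii}\,\Pi_{jj}\ket k\bra k,
\end{equation}
where $\mu_{ijk}=\eta+\nu[j=i]+\nu[j=k]$.

Suppose an honest server prepares $\sum_i\ket i\ket{\alpha_i}$, the second factor being his memory. Consider an outcome of his measurement with rank-one element given by $\sum_k\ket k\ket{\beta_k}$, and let $K_{ki}=\braket{\beta_k|\alpha_i}$. Given the users' operations, this outcome and the records $r,r'$ have probability $v^TGv$, where
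\begin{equation}\label{eq:G}
G_{jj'}=\kappa\,\overline{K_{jj}}K_{j'j'}+[j=j']\sum_{i,k}\mu_{ijk}|K_{ki}|^2 .
\end{equation}
For the messages $\pm1$ of our two servers this becomes
\begin{equation}\label{eq:honest}
G^\pm=\frac14\begin{pmatrix}p_=&0&0&\pm\chi\\0&p_{\ne}&0&0\\0&0&p_{\ne}&0\\\pm\chi&0&0&p_=\end{pmatrix},
\end{equation}
with $\chi=\lambda^2$ and
\begin{align*}
\text{GHZ:}&\quad p_==\lambda^2+\lambda Q+Q^2/2,&&p_{\ne}=Q^2/2;\\
\text{Bell:}&\quad p_==(1-Q)^2,&&p_{\ne}=Q^2 .
\end{align*}
Thus the stored qubit halves the weight of accepted errors and leaves the coherence $\chi$ unchanged.

\section{Security Against Collective Attacks}

In this section we show that the condition
\begin{equation}\label{eq:main}
\chi>\tfrac{56}{27}\,p_{\ne}
\end{equation}
suffices for a key. We first give a criterion for distillation. We then reduce every attack to a Gaussian model, and prove that this model meets the criterion.

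\subsection{The Attack}

Purify the server's strategy for one iteration. However he routes his qubits, his final state depends bilinearly on the two users' projectors. Hence there are vectors $e^m_j$, $j\in\{0,1\}^2$, such that for message $m$ and records $r,r'$ his unnormalized state is
\[
e^m(v)=\sum_jv_je^m_j,\qquad v=v_r\otimes v_{r'} .
\]
By a \emph{collective attack} we mean any such family, used independently in each iteration, whose probabilities $\|e^m(v)\|^2$ sum to one for each pair of operations. Only the Gram matrices matter, and these form a compact set. An attack is \emph{consistent} if it reproduces the honest probabilities.

Fix a consistent attack and write $e_j=2e_j^{+1}/\sqrt{p_=}$, $t_0=p_{\ne}/p_=$ and $\chi_0=\chi/p_=$. The three matrices $v_rv_r^T$ span the real symmetric $2\times2$ matrices. So $\|e(v)\|^2=4v^TG^+v/p_=$ for \emph{every} real product vector $v$. In particular $\|e_{00}\|=\|e_{11}\|=1$, $\|e_{01}\|^2=\|e_{10}\|^2=t_0$, and
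\begin{equation}\label{eq:coherence}
\re\braket{e_{00}|e_{11}}+s=\chi_0,\qquad s:=\re\braket{e_{01}|e_{10}}\in[-t_0,t_0].
\end{equation}
The users cannot observe $s$.

\subsection{Key Rate}

A \emph{source} assigns a positive operator $\omega(x,y)$, the server's unnormalized state, to each pair of user values. For functions $f,g$ we write $\omega(f,g)$ for the sum or integral of $f(x)g(y)\omega(x,y)$, and $p(f,g)$ for its trace. An attack defines a source for every block length: $x,y$ are strings of records, and $\omega(x,y)$ is the tensor product of the operators $e(v)e(v)^*$.

Given $f_\pm,g_\pm\ge0$, put $p_{\sigma\sigma'}=p(f_\sigma,g_{\sigma'})$, assumed finite, and $\rho_\sigma=\omega(f_\sigma,g_\sigma)/p_{\sigma\sigma}$. We call the source \emph{favorable} if, for some such functions,
\begin{equation}\label{eq:fav}
F^4>R,\qquad F:=\|\sqrt{\rho_+}\sqrt{\rho_-}\|_1,\quad R:=\frac{p_{+-}p_{-+}}{p_{++}p_{--}} .
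\end{equation}

\begin{lemma}\label{lem:ad}
If an attack's source is favorable for some block length, then there are filters whose output bits satisfy $H(A|C)>H(A|B)$.
\end{lemma}
\begin{proof}
Join $2k$ blocks. Let $A$ output $0$ and $1$ with probabilities $(f_+\otimes f_-)^{\otimes k}$ and $(f_-\otimes f_+)^{\otimes k}$, each divided by the probability of her operations and multiplied by a small common constant. Otherwise she rejects. Let $B$ do the same with $g_\pm$.

The accepted bits differ with probability $\pi_k\le R^k$, so $H(A|B)=O(kR^k)$. Tell $C$ whether they differ. When they agree, the common bit is uniform and his two states have fidelity $F^{2k}$. Giving him purifications with this overlap can only help him. With $h$ the binary entropy,
\[
H(A|C)\ge(1-\pi_k)\Big(1-h\big(\tfrac{1-F^{2k}}2\big)\Big)\ge(1-\pi_k)\frac{F^{4k}}{2\ln2}.
\]
This exceeds $H(A|B)$ for large $k$.
\end{proof}

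We also need an infinitesimal version. Call a source \emph{symmetric} if exchanging $x$ and $y$ amounts to a unitary on the server's space.

\begin{lemma}\label{lem:weak}
Suppose a symmetric source is not favorable. Let $f\ge0$ with $0<p(f,f)<\infty$, and let $\delta$ be a real function with $|\delta|\le\mathrm{const}\cdot f$. Then $|p(\delta,\delta)|\le3\Lambda$, where
\[
\Lambda=\sup\big\{|\tr L\omega(\delta,f)|^2:\ L\text{ bounded Hermitian},\ \tr L^2\omega(f,f)\le1\big\}.
\]
\end{lemma}
\begin{proof}
Rescaling $f$ does not change $\Lambda$, so assume $p(f,f)=1$. Let $\sigma$ be the sign of $p(\delta,\delta)$, and take $f_\pm=f\pm\theta\delta$ and $g_\pm=f\pm\sigma\theta\delta$ for small $\theta$. Choosing $L=I$ shows that $p(\delta,f)^2\le\Lambda$. Therefore
\begin{align*}
R&=1-4\theta^2\big(|p(\delta,\delta)|-\sigma p(\delta,f)^2\big)+O(\theta^4)\\
&\le1-4\theta^2\big(|p(\delta,\delta)|-\Lambda\big)+O(\theta^4).
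\end{align*}
Next, $\omega(f_\pm,g_\pm)=\omega(f,f)\pm\theta\Delta+\sigma\theta^2\omega(\delta,\delta)$, where $\Delta=\omega(\delta,f)+\sigma\omega(f,\delta)$. For a POVM $\{E_i\}$ put $q_i=\tr E_i\omega(f,f)$ and $d_i=\tr E_i\Delta$. The operator $L=\sum(d_i/q_i)E_i$ satisfies $L^2\le\sum(d_i/q_i)^2E_i$, which gives $\sum d_i^2/q_i\le4\Lambda$.

Expanding in $\theta$, the fidelity of the two outcome distributions is at least $1-2\theta^2\Lambda-O(\theta^4)$. The remainder is uniform in the POVM because $|\delta|\le\mathrm{const}\cdot f$. Since $F$ is the infimum of these fidelities \cite{FC}, we get $F^4\ge1-8\theta^2\Lambda-O(\theta^4)$. The claim now follows from $F^4\le R$.
\end{proof}

\subsection{Reduction to a Gaussian Source}

Let $0<a<1$ and $\varepsilon>0$, and put $b=1-a$ and $c=a+\varepsilon/2$. Let $\Sigma$ be the matrix with eigenvalue $b$ on $(1,1)$ and $a$ on $(1,-1)$. For $z\in\mathbb C^2$ define $\phi_z\in L^2(\mathbb R^2)$ by $\phi_z(q)=\pi^{-1/2}\exp(-|q|^2/2+q^T\Sigma^{1/2}z)$. Then
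\[
\braket{\phi_z|\phi_{z'}}=\exp\big(\tfrac14(\bar z+z')^T\Sigma(\bar z+z')\big).
\]
The symmetric source $\mathcal S(a,\varepsilon)$ is
\[
\omega(x,y)=e^{2cxy}\ket{\phi_u}\bra{\phi_u},\qquad u=(x,y)\in\mathbb R^2 .
\]
Its trace is $\exp\big((x^2+y^2)/2+(1+\varepsilon)xy\big)$.

\begin{lemma}\label{lem:limit}
Assume Equation~\ref{eq:main}. For every consistent attack there are $a\in(0,1)$ and $\varepsilon>1/27$ such that, if $\mathcal S(a,\varepsilon)$ is favorable, then so is the attack's source for some block length.
\end{lemma}
\begin{proof}
On two iterations, consider the vector
\[
E(u)=(e_{00}+xe_{10}+ye_{01}+xye_{11})\otimes(e_{11}+xe_{01}+ye_{10}+xye_{00}).
\]
It would arise if the users could apply $v=(1,x)\otimes(1,y)$ and then $v=(x,1)\otimes(y,1)$. We have $\|E\|^2=(1+t_0x^2+t_0y^2+2\chi_0xy+x^2y^2)^2$.

Let $\Gamma(E)=\partial_x\partial_y\ln\|E\|^2$ at $u=0$. Let $T(E)$ be the Gram matrix of the components of $\partial_xE(0)$ and $\partial_yE(0)$ orthogonal to $E(0)$, divided by $\|E(0)\|^2$. It is at most the sum of the Gram matrices of $(e_{10},e_{01})$ and $(e_{01},e_{10})$. Thus
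\[
\Gamma(E)=4\chi_0,\qquad T(E)\le2\begin{pmatrix}t_0&s\\s&t_0\end{pmatrix}.
\]
Choose $t>t_0$ with $\chi_0>56t/27$, and put $a=(t-s)/2t$. Then $T(E)<4t\Sigma$ and $\Gamma(E)>8t\cdot28/27$.

The users can realize these operations approximately. For $\beta>0$ and all sufficiently small $|x|$, the matrix $(1,x)(1,x)^T+\beta\sum_rv_rv_r^T$ is a nonnegative combination of the three matrices $v_rv_r^T$. So it is given by a nonnegative function of the record, and the same holds for $(x,1)$. Purify the resulting state of the server with a register that labels the four summands of each such matrix. This gives a vector $\tilde E(u)$, polynomial in $u$, whose coefficients tend to those of $E$ as $\beta\to0$. Fix $\beta$ so small that $T(\tilde E)\le4t\Sigma$ and $\Gamma(\tilde E)=8t(1+\varepsilon)$ with $\varepsilon>1/27$.

For some polynomial $\psi$, Taylor's theorem gives
\[
\ln\braket{\tilde E(u)|\tilde E(u')}=\overline{\psi(u)}+\psi(u')+u^TT(\tilde E)u'+O(|u|^3+|u'|^3).
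\]
Put $E_n(u)=\tilde E(u/\sqrt{8tn})^{\otimes n}$ and let $n\to\infty$. Then $\|E_n(u)\|^2$ equals $e^{(1+\varepsilon)xy+o(1)}$ times a function of $x$ and a function of $y$. These two factors can be absorbed into the users' weights. Up to a phase for each $u$, the overlaps of the normalized vectors tend to
\[
\exp\big(u^TT'u'-\tfrac12u^TT'u-\tfrac12u'^TT'u'\big),\qquad T'=T(\tilde E)/8t\le\Sigma/2 .
\]
The normalized $\phi_u$ have these overlaps with $\Sigma/2$ in place of $T'$. Up to an isometry, they are therefore the limit vectors tensored with coherent states for the matrix $\Sigma/2-T'$.

If $\mathcal S(a,\varepsilon)$ is favorable, then Equation~\ref{eq:fav} also holds with finitely supported weights, by approximating the integrals in trace norm. For finitely many vectors, $F$ and $R$ depend continuously on the Gram matrix. Discarding the extra coherent states and the purifying registers leaves $R$ unchanged and cannot decrease $F$. Hence Equation~\ref{eq:fav} holds for blocks of $2n$ iterations when $n$ is large.
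\end{proof}

\subsection{The Gaussian Source is Favorable}

We want to contradict Lemma~\ref{lem:weak} with $f=e^{-wx^2}$ and $\delta=e^{-w'x^2}$, using the fact that $p(\delta,\delta)$ diverges at $w'=c+b$. The other side stays bounded there if $w$ is close to $c$, but such an $f$ cannot be normalized. We will therefore start from a normalizable $f$ and carry the inequality along a path of complex parameters.

Put
\[
W(w_1,w_2)=\begin{pmatrix}w_1&-c\\-c&w_2\end{pmatrix},\qquad\|L\|_w^2=\int_{\mathbb R^2}e^{-u^TW(w,w)u}\|L\phi_u\|^2du .
\]
For $w>c$, let $M_w$ have eigenvalue $\sqrt{b(w-c)}$ on $(1,1)$ and $\sqrt{a(w+c)}$ on $(1,-1)$. Fix $w_0=c+2$, so that $W(w_0,w_0)>M_{w_0}>\Sigma$.

Let $\mathcal L$ be the completion of the bounded Hermitian operators in $\|\cdot\|_{w_0}$. Its elements are vector-valued functions $u\mapsto L\phi_u$. For $w\le w_0$ we have $\|L\|_w\ge\|L\|_{w_0}$, and the elements with $\|L\|_w<\infty$ form a real Hilbert space. For bounded $L$, define the entire function $L(z,z')=\braket{\phi_{\bar z}|L|\phi_{z'}}$.

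\begin{lemma}\label{lem:growth}
The entire function $L(z,z')$ is defined by continuity for all $L\in\mathcal L$. For $c<w\le w_0$ there is a constant $K_w$ such that
\[
|L(z,z')|\le K_w\|L\|_w\exp\big(\tfrac12z^*M_wz+\tfrac12z'^*M_wz'\big).
\]
\end{lemma}
\begin{proof}
We use only two properties of the kernel. It is entire with $\ln|L(z,z')|\le O(1+|z|^2+|z'|^2)$, and for almost every real $u$,
\begin{equation}\label{eq:edge}
|L(z,u)|,\ |L(u,z)|\le\|\phi_z\|\,\|L\phi_u\|\qquad\text{for all }z .
\end{equation}
Bounded Hermitian operators have both. The bound for them at $w=w_0$ then extends the kernel and both properties to $\mathcal L$, after which the same argument applies to all $L$ and $w$.

Choose real coordinates in which the forms $\Sigma$, $W(w,w)$ and $M_w$ become $I$, $\tau^2$ and $\tau$, with $\tau=\diag(\tau_1,\tau_2)$. Then $\ln\|\phi_z\|=|\re z|^2/2$. Write $\tau_i=\cos\theta_i$, where $\theta_i\in[0,\pi/2)$ or $\theta_i$ is imaginary. Given $z$, define the curve
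\[
z_i(\zeta)=x_i\cosh(\theta_i\zeta)+y_i\sinh(\theta_i\zeta)/\theta_i,
\]
with the unique real $x_i,y_i$ for which $z(\mathrm i/2)=z$. (For $\theta_i=0$ take the limit.) For real $\xi$, the point $z(\xi)$ is real and $\re z(\xi+\mathrm i)=\tau z(\xi)$.

Let $d\mu=d\xi/\cosh\pi\xi$. From $\int\cosh(2\theta\xi)\,d\mu=1/\cos\theta$ we obtain
\begin{equation}\label{eq:avg}
\int\tau_i^2z_i(\xi)^2d\mu=\tau_i\Big(x_i^2\frac{1+\tau_i}2+y_i^2\frac{1-\tau_i}{2\theta_i^2}\Big)=\tau_i|z_i|^2 .
\end{equation}
Define the curve $z'(\zeta)$ in the same way, and put $H(\zeta)=L(z(\zeta),z'(\mathrm i-\zeta))$. On the strip $0\le\im\zeta\le1$ we have $\ln|H|\le O(e^{\vartheta|\zeta|})$ for some $\vartheta<\pi$. Under this condition, Hirschman's form of the three-lines theorem \cite[Lemma V.4.2]{SW} states that
\[
\ln|H(\mathrm i/2)|\le\tfrac12\int\big(\ln|H(\xi)|+\ln|H(\xi+\mathrm i)|\big)d\mu .
\]
On each edge of the strip one argument of $L$ is real. With $q(u)=e^{-|\tau u|^2}\|L\phi_u\|^2$, Equations~\ref{eq:edge} and~\ref{eq:avg} give, for almost all $z,z'$,
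\[
\ln|L(z,z')|\le\tfrac12z^*\tau z+\tfrac12z'^*\tau z'+\tfrac14\int\big(\ln q(z(\xi))+\ln q(z'(\xi))\big)d\mu .
\]
Average this over the unit polydisc centered at a given point. By subharmonicity, the left side is at least its value at the center. The quadratic terms grow by a constant. The real point $z(\xi)$ has a density bounded uniformly in $\xi$ and in the center, because the length of $(\cosh\theta_i\xi,\ \sinh(\theta_i\xi)/\theta_i)$ is bounded below. By Jensen's inequality, each $\ln q$ term therefore averages to at most $\ln(\mathrm{const}\cdot\|L\|_w^2)$.
\end{proof}

This bound lets us continue Gaussian integrals analytically. Let $W=W(w_1,w_2)$ be invertible, with $w_1,w_2$ complex, and suppose that in operator norm
\begin{equation}\label{eq:adm}
\|M_w^{1/2}W^{-1}M_w^{1/2}\|<1 .
\end{equation}
Takagi's factorization gives a matrix $V$ with $VV^T=W^{-1}/2$ and $\|M_w^{1/2}V\|^2<1/2$. For a standard real Gaussian vector $\gamma$, define
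\[
I_L(w_1,w_2)=\pi(\det W)^{-1/2}\,\mathbb E\,L(V\gamma,V\gamma).
\]
By Lemma~\ref{lem:growth} and Cauchy's estimate, the degree-$k$ part of $L(z,z)$ is bounded by $K_w\|L\|_w\,r^{-k}e^{r^2z^*M_wz}$ for every $r>1$. Taking $r$ near $1$, the expectation is a locally uniformly convergent series of polynomials in $W^{-1}$, which depend on neither $V$ nor $w$.

So $I_L$ is holomorphic where Equation~\ref{eq:adm} holds, and it is locally bounded there, uniformly over $\|L\|_w\le1$. The sign of the square root will not matter. For real $W>M_w$, the function $I_L$ equals $\int e^{-u^TWu}L(u,u)\,du$.

Call $(w',w)\in\mathbb C\times(c,w_0]$ \emph{admissible} if $W(w',w)$ satisfies Equation~\ref{eq:adm}.

\begin{lemma}\label{lem:path}
If $\varepsilon>1/27$, there is a path of admissible pairs from $(w_0+1,w_0)$ to a point $(c+b,w_*)$. Along it, $w$ does not increase, and $\im w'>0$ except at the two ends.
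\end{lemma}
\begin{proof}
The first point is admissible since $W(w_0+1,w_0)>M_{w_0}$. For the last, let $d=(1,-1)/\sqrt2$. As $w\downarrow c$ we have $M_w\to\sqrt{2ac}\,dd^T$, while $d^TW(c+b,c)^{-1}d=1/2c$. The norm in Equation~\ref{eq:adm} tends to $\sqrt{a/2c}<1$, so $(c+b,w_*)$ is admissible for $w_*$ near $c$.

For $w\in[w_*,w_0]$, choose the real $w'$ that makes $X=M_w^{-1/2}W(w',w)M_w^{-1/2}$ traceless. It depends continuously on $w$. A traceless real symmetric $2\times2$ matrix is a multiple of an orthogonal one, so the pair is admissible if $X$ lengthens one vector.

Take $n=M_w^{1/2}(0,1)^T$, for which $Xn=M_w^{-1/2}W(w,w)(0,1)^T$. Put $o=w-c$ and $U=w+c-a=o+a+\varepsilon$. Since $U^3\ge27oa\varepsilon$,
\begin{align*}
2\big(|Xn|^2-|n|^2\big)&=\sqrt{o/b}\,(o-b)+\sqrt{(w+c)/a}\;U\\
&>-\sqrt o+\sqrt{U^3/a}\ \ge\ \sqrt o\,(\sqrt{27\varepsilon}-1)>0 .
\end{align*}
This curve is therefore admissible. It remains so after a small positive imaginary part is added to $w'$.

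Finally, for fixed $w$ the matrix $W(w',w)^{-1}$ is an affine function of $1/(w'-c^2/w)$. Equation~\ref{eq:adm} is thus a convex condition in that variable. Straight segments in it join the shifted curve to the two endpoints.
\end{proof}

\begin{theorem}\label{thm:gauss}
If $\varepsilon>1/27$, then $\mathcal S(a,\varepsilon)$ is favorable for every $a\in(0,1)$.
\end{theorem}
\begin{proof}
Suppose not. Let $Z(w_1,w_2)=\pi\det(W(w_1,w_2)-\Sigma)^{-1/2}$, which continues $p(e^{-w_1x^2},e^{-w_2x^2})$. At $w_1=w_2=w'$ the determinant is $(w'-c-b)(w'+c-a)$. On the path of Lemma~\ref{lem:path}, it vanishes only at the last point.

Consider the following statement about a pair $(w',w)$. For every real polynomial $P$ with $P\ge1$ on $[0,\infty)$, and every complex polynomial $D$, there is an $L\in\mathcal L$ such that
\begin{align}
&\int P(x^2)P(y^2)\,e^{-u^TW(w,w)u}\|L\phi_u\|^2du\le1,\label{eq:S1}\\
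&7\,\big|D(-\partial_1)P(-\partial_2)I_L(w',w)\big|^2\ge\big|D(-\partial_1)D(-\partial_2)Z(w',w')\big| .\label{eq:S2}
\end{align}
Note that Equation~\ref{eq:S1} implies $\|L\|_w\le1$.

\emph{The statement holds at the first point.} Put $f=P(x^2)e^{-wx^2}$ and $\delta=D(x^2)e^{-w'x^2}$. The two conditions then read $\tr L^2\omega(f,f)\le1$ and $7|\tr L\omega(\delta,f)|^2\ge|p(\delta,\delta)|$. Multiply $\delta$ by a phase so that $p(\delta,\delta)\ge0$, and write $\delta=\delta_1+\mathrm i\delta_2$ with $\delta_1,\delta_2$ real. Then $p(\delta,\delta)=p(\delta_1,\delta_1)-p(\delta_2,\delta_2)$, so $|p(\delta_i,\delta_i)|\ge p(\delta,\delta)/2$ for some $i$. Also $|\tr L\omega(\delta,f)|\ge|\tr L\omega(\delta_i,f)|$ for Hermitian $L$. Lemma~\ref{lem:weak} now supplies $L$, since $7>2\cdot3$.

\emph{The statement propagates.} Fix a closed initial part of the path that omits the last point. By compactness there is $\varrho>0$ with the following property. For every $(w',w)$ on this part, Equation~\ref{eq:adm} holds on the bidisc of radius $2\varrho$ about $(w',w)$, and $Z$ is holomorphic on the bidisc of that radius about $(w',w')$.

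Assume the statement at $(w',w)$, and let $(\tilde w',\tilde w)$ be a later point within distance $\varrho$. Let $\exp_k$ be the $k$th Taylor polynomial of the exponential. Given $P$ and $D$, apply the statement to
\[
P_k(\xi)=P(\xi)\exp_k((w-\tilde w)\xi),\qquad D_k(\xi)=D(\xi)\exp_k((w'-\tilde w')\xi),
\]
and call the result $L_k$. Since $\|L_k\|_w\le1$, a subsequence converges weakly to some $L$.

On $[0,\infty)$ the $P_k$ increase with $k$, because $\tilde w\le w$. So all $L_k$ with $k\ge j$ satisfy Equation~\ref{eq:S1} for $P_j$. That condition defines a closed convex set, so $L$ satisfies it too. Monotone convergence gives Equation~\ref{eq:S1} for $P$ at $\tilde w$.

The two expressions in Equation~\ref{eq:S2} for $P_k,D_k$ are partial Taylor sums of the expressions for $P,D$ at the new point. They converge, and by Cauchy's estimates the convergence is uniform over $\|L\|_w\le1$. The limit on the left is a bounded linear functional of $L$, hence weakly continuous. Thus $L$ satisfies Equation~\ref{eq:S2} at $(\tilde w',\tilde w)$.

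\emph{Conclusion.} The statement holds at every point before the last. Take $P=D=1$ and approach $(c+b,w_*)$ along the final segment. The left side of Equation~\ref{eq:S2} stays bounded, because this point is admissible. The right side tends to infinity, which is a contradiction.
\end{proof}

\subsection{Key Rate Estimates}\label{sec:estimates}

The filters found so far depend on the attack, which the users do not know. The $J$ groups remove this dependence.

\begin{theorem}\label{thm:main}
Suppose the honest statistics have the form of Equation~\ref{eq:honest}, with $\chi>\frac{56}{27}p_{\ne}$. Then the parameters can be chosen so that $\ell=\Omega(N)$, the honest run aborts with probability $e^{-\Omega(N)}$, and the XOR in step 6 is correct and secret up to error $e^{-\Omega(N)}$, uniformly over collective attacks. The hypothesis holds for
\[
Q<\frac1{2+\sqrt{28/27}}=0.3313\ldots\ \text{(GHZ)},\qquad Q<\frac1{2+\sqrt{56/27}}=0.2906\ldots\ \text{(Bell)}.
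\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:gauss} and Lemmas~\ref{lem:limit} and~\ref{lem:ad}, every consistent attack admits filters with $H(A|C)>H(A|B)$. The acceptance probability and $H(A|B)$ equal their honest values. By continuity, $H(A|C)$ exceeds the honest $H(A|B)$ by a fixed margin on a neighborhood of the attack. Finitely many such neighborhoods cover the consistent attacks. Assign one group, with its filters, to each.

By compactness, every attack outside these neighborhoods has statistics at least a fixed distance from the honest ones. With a smaller tolerance in step 4, it passes with exponentially small probability.

For an attack inside the $j$th neighborhood, the accepted blocks of group $j$ are independent and identically distributed. One-way error correction and privacy amplification extract a key at a fixed positive rate with exponentially small error \cite{DW,TCR}. The other groups are independent of this one, so the XOR is secret. Take $\ell$ to be the smallest of the $J$ lengths. Correctness follows from verification, and the bound on honest aborts from standard concentration.

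Finally, $\chi/p_{\ne}$ equals $2\lambda^2/Q^2$ for the GHZ server and $\lambda^2/Q^2$ for the Bell server. This gives the two ranges.
\end{proof}

At lower noise a simpler procedure has an explicit rate. The users disclose their operations and keep every iteration in which both measured and $m=\pm1$. By Equation~\ref{eq:coherence} and its analogue for $m=-1$, the observable $mX\otimes X$ has mean $\chi/(p_=+p_{\ne})$ in the normalized state $\sum_j\ket j\otimes e^m_j$. The uncertainty relation \cite{Berta} then bounds the rate per raw bit from below by
\[
1-h\Big(\frac{p_{\ne}}{p_=+p_{\ne}}\Big)-h\Big(\frac12-\frac{\chi}{2(p_=+p_{\ne})}\Big).
\]
This is positive for $Q\le22.7\%$ with the GHZ server and for $Q\le17.7\%$ with the Bell server.

\section{Security Against General Attacks and Third-Party Eavesdroppers}\label{sec:general}

We count every eavesdropper as part of $C$. We allow $C$ to invoke the $2N$ user operations once each, in any order, with arbitrary quantum processing in between.

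\begin{theorem}\label{thm:general}
Under the hypothesis of Theorem~\ref{thm:main}, the final key is correct and secret up to error $e^{-\Omega(N)}$ against every such server.
\end{theorem}
\begin{proof}
Correctness again follows from verification. For secrecy, purify the server. For $x\in(\{0,1\}^2)^N$, let $\Psi_x$ be his final state, messages included, if the users were to apply the Pauli operators $Z^x$. Each $\Psi_x$ is a unit vector. The actual projectors are $I$ and $(I\pm Z)/2$. So the real experiment is a fixed completely positive map, the same in each iteration, applied to the first register of $\Psi=\sum_x\ket x\Psi_x$.

Because of step 4, we may average the reduced state of $x$ and the messages over permutations. We then give $C$ a symmetric purification, from which he can recover his original view. Thus we may assume that $\Psi\in\mathrm{Sym}^N(\mathbb C^4\otimes\mathbb C^{36})$, where $\mathbb C^{36}$ holds one message and a $12$-dimensional purifying system. Each $\Psi_x$ is still a unit vector. The symmetric space has dimension $d_N\le(N+1)^{143}$.

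Let $\psi=\sum_{y\in\{0,1\}^2}\ket y\psi_y$, with independent Haar-random unit vectors $\psi_y\in\mathbb C^{36}$. Each such $\psi$ is a collective attack. Its probabilities sum to one because a measurement with forgotten outcome is a random $Z$. Put $\Omega_N=\mathbb E\,(\psi\psi^*)^{\otimes N}$.

The symmetric space splits according to the type $\mathcal T$ of $x$. If $y$ occurs $N_y$ times in $\mathcal T$, the summand is $V_{\mathcal T}\cong\bigotimes_y\mathrm{Sym}^{N_y}(\mathbb C^{36})$. These are inequivalent irreducible representations of $U(36)^4$. Both $\Omega_N$ and $\Psi\Psi^*$ have weight $|\mathcal T|$ on $V_{\mathcal T}$, where $|\mathcal T|$ counts the strings of that type. By Schur's lemma, $\Omega_N$ acts there as $|\mathcal T|/\dim V_{\mathcal T}$. Hence $\Psi^*\Omega_N^{-1}\Psi=d_N$, and so $\Psi\Psi^*\le d_N\Omega_N$.

The rest is the argument of \cite{CKR}. By Theorem~\ref{thm:main}, the $\ell$-bit XOR is secret on input $\Omega_N$. Giving $C$ a purification of $\Omega_N$ lowers its smooth min-entropy by at most $2\log_2d_N$. After hashing to $\ell/2$ bits, the error is still $e^{-\Omega(N)}$. A measurement on the purifying system produces $\Psi$ with probability $1/d_N$, so the error on input $\Psi$ is at most $d_Ne^{-\Omega(N)}$.
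\end{proof}

This also settles the single-qubit protocol proposed in the closing remarks of \cite{K15}. There $\ket+$ travels along $C\to A\to C\to B\to C$ and is measured in the $X$ basis. If each leg is a qubit depolarizing channel with error rate $Q$, the statistics are those of Equation~\ref{eq:honest} with $p_==(1+\lambda^2)/2$, $p_{\ne}=(1-\lambda^2)/2$ and $\chi=\lambda^4$. With steps 4--6, it therefore gives a secure key whenever $27\lambda^4>28(1-\lambda^2)$.

\section{Upper Bounds on the Noise Tolerance}

Here ``no key'' means that some attack is indistinguishable, for the users, from the honest noisy run, and prevents them from producing even one bit whose correctness and secrecy errors both tend to zero. This is so if the users' data are independent given a classical record held by the attacker. Public discussion preserves that independence, so he can guess $A$'s bit as well as $B$ can \cite{Maurer,CLL}.

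Call an honest server \emph{iteration-wise} if, in each iteration, he prepares a fresh state of the two qubits and a finite memory, measures everything on return, and announces a message. After purifying the state and refining the measurement, each outcome has a matrix $G^m$ as in Equation~\ref{eq:G}. Completeness of the measurement makes $\sum_mG^m$ diagonal, say $\diag(\pi_j)$.

Let $\tilde G^m\ge0$ be any matrices with the same sum, and let $e^m_j$ be vectors with these Gram matrices. An attacker realizes them by sending $\sum_j\sqrt{\pi_j}\ket j$ and applying the isometry $\ket j\mapsto\pi_j^{-1/2}\sum_m\ket me^m_j$ on return. For real product vectors $v$ we have $v^T(Y\otimes Y)v=0$. So the users notice nothing if each $\tilde G^m-\re G^m$ is a real multiple of $Y\otimes Y$.

\begin{theorem}\label{thm:upper}
For any classical post-processing, there is no key
\begin{enumerate}
\item[(a)] with the Bell server, if $Q\ge1-1/\sqrt2$;
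\item[(b)] with any iteration-wise server, if $Q\ge1/3$;
\item[(c)] with any server using the round trip of Equation~\ref{eq:trip}, if $Q\ge(4-\sqrt2)/7$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a) and (b), take $\tilde G=\re G-\frac14\tr(G\,Y\otimes Y)\,Y\otimes Y$ for each message. This preserves the sum over messages, and $\tilde G$ is invariant under partial transposition. If $\tilde G\ge0$, it is therefore separable \cite{HHH}. The attacker then measures which product term occurred, and this makes the users' records independent.

In case (a), $G^0$ is diagonal, and $\tilde G^\pm\ge0$ when $\chi\le2p_{\ne}$. This is the condition $Q\ge1-1/\sqrt2$.

In case (b), put $S=\sum_j|K_{jj}|^2$. Equation~\ref{eq:G} gives $\re G\ge\eta S I$ and $|\tr(G\,Y\otimes Y)|\le\kappa S$. Hence $\tilde G\ge0$ when $\kappa\le4\eta$, which is the condition $Q\ge1/3$.

For (c), let $\Delta$ denote $Z$-dephasing, and let $\Pi$ be one user's projector. The attacker can connect a qubit $\rho$ of the server to that user in five ways.
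\begin{itemize}
\item $\mathcal I$: pass it through, giving $\Pi\rho\Pi$.
\item $\mathcal Z$: measure it in $Z$, send the user a copy of the result, and output the result. This gives $\Pi\Delta(\rho)\Pi$.
\item $\mathcal X$: send the user $\ket+$, measure the reply in $X$, and apply $Z$ to $\rho$ on outcome $-$. This gives $\rho$ if $\Pi=I$, and $\Delta(\rho)/2$ otherwise.
\item $\mathcal N$: send the user a random $Z$ state and dephase $\rho$, giving $\tr(\Pi)\Delta(\rho)/2$.
\item $\mathcal Y$: apply $X$ before the user and $Y$ after.
\end{itemize}
Checking the three projectors shows that $\mathcal I+\mathcal N=\mathcal Z+\mathcal X$ and $\mathcal I+\mathcal Y=2\mathcal N$. Consequently
\begin{equation}\label{eq:wiring}
\mathcal I\otimes\mathcal I+2\,\mathcal N\otimes\mathcal N=\mathcal Z\otimes\mathcal I+\mathcal X\otimes\mathcal I+\mathcal N\otimes\mathcal Y .
\end{equation}
The hypothesis says that $\kappa\le2\eta$, so $\mu'_{ijk}=\mu_{ijk}-\frac\kappa2[i=k]$ is nonnegative. Equation~\ref{eq:trip} equals $\kappa$ times Equation~\ref{eq:wiring}, plus its own sum with $\mu'$ in place of $\mu$. That sum has weight $1-3\kappa$. It is implemented by measuring $i$, drawing $(j,k)$, sending $\ket j$ to the users and outputting $\ket k$.

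The attacker runs the honest server and replaces each round trip by this mixture. In every branch, $A$ receives a state with a classical description, and her reply is measured or discarded. She is therefore linked to everything else only by classical communication, which the attacker records. Given that record, her data are independent of $B$'s.
\end{proof}

\begin{theorem}\label{thm:disclosed}
If the users disclose their operations, a key can be obtained if and only if $Q<1/4$ with the Bell server, and if and only if $Q<(5-\sqrt3)/11$ with the GHZ server.
\end{theorem}
\begin{proof}
Both conditions are equivalent to $\chi-p_{\ne}>\sqrt{p_=p_{\ne}}$. For the Bell server this reads $(1-Q)(1-3Q)>Q(1-Q)$. For the GHZ server, use
\[
(\chi-p_{\ne})^2-p_=p_{\ne}=\tfrac12\lambda(\lambda+Q)(2\lambda^2-2\lambda Q-Q^2).
\]

If the inequality holds, let $f_+=g_+$ and $f_-=g_-$ be the indicators of the records $0$ and $1$. Then $R=t_0^2$, and $F\ge\chi_0-t_0$ by Equation~\ref{eq:coherence}. So every consistent attack is favorable. The resulting filters accept only measured blocks, so disclosure is harmless. The proofs of Theorems~\ref{thm:main} and~\ref{thm:general} apply.

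If it fails, take $\tilde G^\pm=G^\pm\pm\frac\sigma4Y\otimes Y$ with $\sigma=\min(\chi,p_{\ne})$. For $m=0$ the attacker learns both outcomes. If only one user measured, her outcome is at best local randomness. The remaining iterations are $Z$ measurements of a Bell-diagonal state. Up to normalization and a local $Z$, its weights on $\Phi^\pm$ are $l_{1,2}=(p_=\pm(\chi-\sigma))/2$, and those on $\Psi^\pm$ sum to $l_3+l_4=p_{\ne}$. By \cite[Theorem 1]{MS}, such a source gives no key under any public discussion if $l_3+l_4\le l_1+l_2$ and $(l_1-l_2)^2\le(l_1+l_2)(l_3+l_4)$. Both conditions hold here.
\end{proof}

\section{Closing Remarks}

Two classical users can obtain a key from an adversarial server at error rates up to $33.13\%$. For iteration-wise servers, the best possible threshold lies between this value and $1/3$.

Theorem~\ref{thm:upper}(c) also shows that being classical has a price. Suppose $C$ sends half of a Bell pair to one user and $\ket0$ to the other, who checks it. The accepted pair is proportional to $\lambda\ket{\Phi^+}\bra{\Phi^+}+QI/4$, which is distillable for $Q<2/5$ \cite{BBPSSW}. By distilling, swapping and testing, fully quantum users tolerate every $Q<40\%$. Classical users fail at $36.94\%$.

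Three questions remain open. The first is whether $56/27$ can be lowered to $2$, which would make $1/3$ exact; the loss in our proof occurs in Lemma~\ref{lem:path}. The second is whether an honest server acting jointly on many iterations can pass $1/3$. The third is to find explicit filters with useful rates above $29.71\%$.

\end{document}
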